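# Concavity for Finsler p-Laplace energies: a short proof by Legendre transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the concavity theorem of Mosconi, Riey and Squassina for minimisers of nonsmooth anisotropic energies. It uses no elliptic regularity theory, no Hopf lemma and no concavity maximum principle. A brief additional argument removes the strict convexity assumptions from the theorem. In particular, on a convex domain the first eigenvalue is simple and the first eigenfunction is log-concave for every anisotropy, including crystalline ones.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be bounded, open and convex, and let $1<p<\infty$. Let $H:\mathbb R^N\to[0,\infty)$ be convex, positively $p$-homogeneous, and zero only at the origin. It need not be even or differentiable. For $f\in C([0,\infty))$ put
$$F(t)=\int_0^tf,\qquad M=\inf\{t>0:f(t)\le0\}.$$
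We assume throughout that $0<M\le\infty$ and that

* **(F1)** $F^{1/p}$ is concave and $F/f$ is convex on $(0,M)$;
* **(F2)** if $M<\infty$, then $F(t)\le F(M)$ for $t\ge M$.

Let $\varphi$ be a primitive of $F^{-1/p}$ on $(0,M)$, extended to the endpoints by its limits. A *minimiser* will mean a nonzero minimiser of
$$J(u)=\int_\Omega \tfrac1pH(Du)-F(u)$$
among the nonnegative functions in $W^{1,p}_0(\Omega)$.

**Theorem 1** (Mosconi–Riey–Squassina [MRS, Theorem 1.1]). *Suppose that $H$ is strictly convex, or that $t\mapsto F(t^{1/p})$ is strictly concave on $(0,M^p)$. Then every minimiser $u$ satisfies $0<u\le M$ in $\Omega$, and $\varphi(u)$ is concave.*

The Hölder continuity of $f$ assumed in [MRS] is not needed. Condition (F2) is implicit there: the bound $u\le M$ comes from their Lemma 3.1, which assumes $f\le0$ on $[M,\infty)$. Some such condition is necessary, since (F1) says nothing about $F$ beyond $M$. We use (F2) only to prove $u\le M$.

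### Previous work

For the Laplacian, the basic cases are due to Makar-Limanov [ML], Brascamp–Lieb [BL], Korevaar [Ko] and Kennington [Ke]. Sakaguchi [S] treated torsion and the first eigenfunction for the $p$-Laplacian, and Kawohl–Novaga [KN] considered Finsler eigenfunctions. Borrelli–Mosconi–Squassina [BMS] introduced (F1) and treated $H=|\cdot|^p$.

The only proof of the full Theorem 1 that I know is the original one. It smooths $H$, approximates $\Omega$ by smooth strongly convex domains, and then regularises the functional again. It relies on:

* Hölder, $C^{1,\alpha}$ and Schauder estimates;
* a new comparison principle and a new Hopf lemma;
* Korevaar's boundary lemmas and the Korevaar–Kennington maximum principle;
* the nonsmooth Brezis–Oswald theory of [M].

Later work on the $p$-Laplacian [GS] follows a similar regularisation scheme.

Another approach is the convex envelope method of Alvarez–Lasry–Lions [ALL], which rests on the theory of viscosity solutions. Recently Bryan–Clutterbuck–Rankin [BCR], following Colesanti [C], gave a short proof of log-concavity for Schrödinger ground states by inserting a sup-convolution into the Rayleigh quotient. Their proof concerns a linear operator and uses $u\in C^2(\Omega)\cap C^1(\overline\Omega)$.

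### What is new

Sections 2–4 give a complete proof of Theorem 1. It avoids all the tools listed above, and of the three approximations it keeps only the smoothing of $H$. Besides elementary facts on Sobolev spaces and convexity, we use only **Alexandrov's theorem** [EG, §6.4]: a convex function on $\mathbb R^N$ has a second-order Taylor expansion at almost every point.

As in [BCR], we show that an envelope of $u$ is again a minimiser. To do so we work with the Legendre transform $V$ of $\varphi(u)$. This function is convex and Lipschitz however rough $u$ is, and it is defined on all of $\mathbb R^N$, so there is no boundary to analyse. Minimality gives a differential inequality for $V$, and (F1) makes that inequality stable under averaging. The underlying matrix concavity is the one used in [ALL, C].

Section 5, which is not needed for Theorem 1, proves two further results.

**Theorem 2.** *Theorem 1 holds without either strictness assumption. Moreover, every minimiser is Lipschitz on $\overline\Omega$ and satisfies*
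$$\tfrac{p-1}{p}H(Du)+F(u)\le F(\max u)\quad\text{a.e.}$$

**Corollary 3.** *The nonnegative minimisers of $\int_\Omega H(Du)\big/\int_\Omega u^p$, taken over $0\le u\in W_0^{1,p}(\Omega)\setminus\{0\}$, are log-concave and are multiples of one another.*

The corollary answers the question left open at the end of the introduction of [MRS]. The gradient bound is of Payne's $P$-function type; see [DBG] for smooth anisotropies.

## 2. Preliminaries

Functions in $W_0^{1,p}(\Omega)$ are extended by zero. Since $\Omega$ is convex, they are exactly the functions in $W^{1,p}(\mathbb R^N)$ that vanish a.e. outside $\Omega$ (dilate and mollify).

### The nonlinearity

Put $G=F^{1/p}$. On $(0,M)$, concavity and $G(0)=0$ show that $G'$ and $G/t$ are positive and nonincreasing, and that $tG'\le G$. Thus $f/t^{p-1}=p(G/t)^{p-1}G'$ is nonincreasing, and in this range
$$tf\le pF,\qquad \tau\mapsto F(\tau^{1/p})\text{ is concave},\qquad g(t):=F(t)-\tfrac1ptf(t)\text{ is nondecreasing}.\tag{1}$$
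For the last assertion, note that $g(t)$ is the value at $0$ of the tangent to $F(\tau^{1/p})$ at $\tau=t^p$.

Let $s_0=\varphi(0)\ge-\infty$ and $s_1=\varphi(M)$. On $(s_0,s_1)$ define
$$\psi=\varphi^{-1},\qquad k=\frac{F}{fG}\circ\psi=\frac1{pG'}\circ\psi .$$
Then $\psi'=G(\psi)$, the function $k$ is nondecreasing, and $k'=(F/f)'(\psi)-1/p$ a.e. So $k$ is convex by (F1).

Set $\psi=k=0$ on $[-\infty,s_0]$. If $s_0$ is finite, then $1/G$ is integrable at $0$, which forces $G'(0+)=\infty$ and $k(s_0+)=0$. Hence in all cases
$$k\text{ is convex and nondecreasing on }(-\infty,s_1).\tag{2}$$
We call $U$ *$\varphi$-concave* if $\varphi(U):\Omega\to[-\infty,\infty)$ is concave.

### The transformed operator

Call $H$ *regular* if it is smooth with $D^2H>0$ on $\mathbb R^N\setminus\{0\}$. In that case put
$$\Delta_HU=\tfrac1p\operatorname{div}\big(DH(DU)\big),\qquad b=p+(p-1)H,\qquad a=D^2H/b .$$
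Let $U=\psi(w)$, where $w\in C^2$, $s_0<w<s_1$ and $Dw\ne0$. Take the divergence of $DH(DU)=G(U)^{p-1}DH(Dw)$ and use Euler's identity $\xi\cdot DH(\xi)=pH(\xi)$. This gives
$$-\Delta_HU=f(U)\Big[1+\big(Q[w]-1\big)\frac{b(Dw)}p\Big],\qquad Q[w]:=-k(w)\operatorname{tr}\big(a(Dw)D^2w\big).\tag{3}$$

### Averaging

For $0<\varepsilon<1$, let $A$ be a random $N\times N$ matrix with mean $I$ and a smooth density supported in $\{\|A-I\|\le\varepsilon\}$. Write $\mathbb E$ for the expectation. For $\xi\ne0$ the law of $A\xi$ is absolutely continuous.

If $V$ is convex, then $\mathbb EV(A\xi)$ is convex in $\xi$, is at least $V(\xi)$, and tends to $V(\xi)$ locally uniformly as $\varepsilon\to0$. It is also smooth for $\xi\neq0$. Indeed, near $\xi_0\ne0$ write $\xi=B(\xi)\xi_0$ with $B(\xi)$ smooth and invertible. The substitution $A\mapsto AB(\xi)$ then moves the dependence on $\xi$ into the density.

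### Minimisers

The next lemma is standard. We include the proof for completeness.

**Lemma 4.** *A minimiser $u$ is bounded, satisfies $0<u\le M$ a.e. in $\Omega$, and has $J(u)=-\int_\Omega g(u)$.*

*Proof.* Let $E_t=\{u>t\}$. Comparing $u$ with $\min(u,t)$ gives
$$\int_{E_t}H(Du)\le p\int_{E_t}\big(F(u)-F(t)\big).$$
If $M<\infty$, take $t=M$ and use (F2) to get $u\le M$.

If $M=\infty$, then $F(t)\le Ct^p$ for $t\ge1$. For such $t$, Poincaré's inequality gives
$$\|(u-t)_+\|_p\le C|E_t|^{1/N}\|Du\|_{L^p(E_t)}\le C|E_t|^{1/N}\big(\|(u-t)_+\|_p+t|E_t|^{1/p}\big).$$
For large $t$ the first term on the right can be absorbed. By Hölder's inequality, $y(t)=\int(u-t)_+$ then satisfies $y\le Ct|E_t|^{1+1/N}=Ct(-y')^{1+1/N}$. So $(y^{1/(N+1)})'\le-ct^{-N/(N+1)}$ as long as $y>0$. Hence $y$ vanishes at a finite $t$, and $u$ is bounded.

Next take a ball $B\Subset\Omega$ and $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ on $B$. For $0<t<M$, comparing $u$ with $\max(u,t\chi)$ gives
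$$\int_{\{u<t\chi\}}H(Du)\le t^p\int H(D\chi).$$
Thus $\min(u/t,1)$ stays bounded in $W^{1,p}(B)$ as $t\to0$. Its limit $\mathbf 1_{\{u>0\}}$ belongs to $W^{1,p}(B)$, so it is constant on $B$. Since $\Omega$ is connected and $u\neq0$, we get $u>0$ a.e.

Finally, differentiating $J(tu)$ at $t=1$ gives $\int H(Du)=\int uf(u)$. ∎

## 3. The concave envelope

**Proposition 5.** *Let $H$ be regular. Let $0\le u\in W_0^{1,p}(\Omega)$ with $0<m:=\|u\|_\infty<M$, and suppose that*
$$J(u)\le J(z)\quad\text{for all }z\in W_0^{1,p}(\Omega)\text{ with }0\le z\le u.\tag{4}$$
*Then there is a $\varphi$-concave $U\in W_0^{1,p}(\Omega)$ such that $u\le U\le m$ and*
$$\int_\Omega H(DU)\le\int_\Omega Uf(U).$$

*Proof.* For $\xi,x\in\mathbb R^N$ define
$$V(\xi)=\operatorname*{ess\,sup}_{y\in\Omega}\big(\varphi(u(y))-y\cdot\xi\big),\qquad w(x)=\inf_\xi\big(V(\xi)+x\cdot\xi\big),\qquad U=\psi(w).$$
The function $V$ is finite, convex and Lipschitz. The function $w$ is concave, and $w\le V(0)=\varphi(m)$. In $\Omega$ we have $w\ge s_0$, and $w\ge\varphi(u)$ a.e. Outside $\overline\Omega$ we have $w=-\infty$, by separation. So $U$ is $\varphi$-concave, $u\le U\le m$ a.e., and $U=0$ outside $\overline\Omega$. It remains to bound its energy.

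Where $V$ is differentiable, put $S(\xi)=V(\xi)-\xi\cdot DV(\xi)$. By convexity, $S\le V(0)<s_1$.

**Step 1: an inequality for $V$.** *If $V$ has a second-order expansion at $\xi\ne0$, then*
$$k(S(\xi))\operatorname{tr}\big(a(\xi)P^{-1}\big)\le1\quad\text{for every symmetric matrix }P>D^2V(\xi).\tag{5}$$

We may assume $S(\xi)>s_0$. Put
$$x_0=-DV(\xi),\qquad \ell(x)=V(\xi)+x\cdot\xi,\qquad q(x)=\ell(x)-\tfrac12P^{-1}(x-x_0)\cdot(x-x_0).$$
Then $w(x_0)=\ell(x_0)=S(\xi)$, and (5) says that $Q[q](x_0)\le1$.

Test the infimum defining $w(x)$ with $\xi-P^{-1}(x-x_0)$ and expand $V$ to second order. Since $P>D^2V(\xi)$, we obtain
$$w\le q-c|x-x_0|^2\quad\text{on }B=\overline B_r(x_0)\tag{6}$$
for some $c,r>0$. Shrink $r$ so that $s_0<q<s_1$ and $Dq\ne0$ on $B$. The ball need not lie in $\Omega$. For small $\delta\in(0,cr^2)$ let
$$z_\delta=\psi(q-\delta),\qquad \zeta=(u-z_\delta)_+\mathbf 1_B .$$
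By (6) and $u\le\psi(w)$, the function $\zeta$ vanishes where $c|x-x_0|^2\ge\delta$. Also $0\le\zeta\le u$, so $u-\zeta$ is admissible in (4).

We claim that $\int\zeta>0$. The concave function $w-\ell$ vanishes at $x_0$ and is at most $-cr^2$ on $\partial B$, hence also outside $B$. So the set $\{x\in\Omega:\varphi(u)>\ell-\delta\}$ lies in $B$ up to a null set. It has positive measure by the definition of $V(\xi)$, and $\zeta>0$ a.e. on it because $q\le\ell$.

Integration by parts, the convexity of $H$, and (4) now give
$$\int_B(-\Delta_Hz_\delta)\,\zeta=\frac1p\int_B DH(Dz_\delta)\cdot D\zeta\le\frac1p\int_{\{\zeta>0\}}\big(H(Du)-H(Dz_\delta)\big)\le\int_{\{\zeta>0\}}\big(F(u)-F(z_\delta)\big).$$
Divide by $\int\zeta$ and let $\delta\to0$. The set $\{\zeta>0\}$ shrinks to $x_0$, and on it $\psi(q-\delta)<u\le\psi(q)$. Therefore $-\Delta_H\psi(q)\le f(\psi(q))$ at $x_0$. By (3), this is $Q[q](x_0)\le1$.

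**Step 2: averaging the inequality.** Put
$$V_\varepsilon(\xi)=\mathbb EV(A\xi)+\tfrac\varepsilon2|\xi|^2,\qquad S_\varepsilon=V_\varepsilon-\xi\cdot DV_\varepsilon .$$
*There are numbers $\mu=\mu_\varepsilon\ge1$, tending to $1$ as $\varepsilon\to0$, such that*
$$k(S_\varepsilon)\operatorname{tr}\big(a\,(D^2V_\varepsilon)^{-1}\big)\le\mu\quad\text{on }\mathbb R^N\setminus\{0\}.\tag{7}$$

The functions $H$ and $D^2H$ are homogeneous, and they are continuous and positive on the unit sphere. So we can choose $\mu\to1$ with
$$a(\xi)\le\mu\,A^Ta(A\xi)A\quad\text{whenever }\xi\ne0\text{ and }\|A-I\|\le\varepsilon.\tag{8}$$

Fix $\xi\ne0$. For $P>0$, the Cauchy–Schwarz inequality gives
$$h(P):=\frac1{\operatorname{tr}(a(\xi)P^{-1})}=\min\big\{\operatorname{tr}(X^TPX):\ X\in\mathbb R^{N\times N},\ \operatorname{tr}(a(\xi)^{1/2}X)=1\big\},$$
the minimum being attained at a multiple of $P^{-1}a(\xi)^{1/2}$. Thus $h$ is concave and nondecreasing.

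By Alexandrov's theorem, $P_A=A^TD^2V(A\xi)A+\varepsilon I$ is defined almost surely. Apply (5) at $A\xi$ with $P=A^{-T}P_AA^{-1}$, and use (8). This gives
$$k(S(A\xi))\le\mu\,h(P_A).$$
Differentiating under the expectation gives $S_\varepsilon(\xi)=\mathbb ES(A\xi)-\frac\varepsilon2|\xi|^2$. Fatou's lemma, applied to the nonnegative second difference quotients of $V$, gives $\mathbb EP_A\le D^2V_\varepsilon(\xi)$. By (2) and two applications of Jensen's inequality,
$$k(S_\varepsilon(\xi))\le\mathbb E\,k(S(A\xi))\le\mu\,\mathbb E\,h(P_A)\le\mu\,h(D^2V_\varepsilon(\xi)).$$
This is (7).

**Step 3: transforming back.** Let $w_\varepsilon(x)=\min_\xi(V_\varepsilon(\xi)+x\cdot\xi)$. Since $V\le V_\varepsilon\to V$, we have $w_\varepsilon\to w$ pointwise. Taking $\xi=0$ and $\xi=-x/|x|$ gives $w_\varepsilon(x)\le\min(\varphi(m),C-|x|)$, with $C$ independent of $\varepsilon$.

Since $V_\varepsilon$ is uniformly convex, $w_\varepsilon$ is concave and $C^1$, and the minimum is attained at $\xi=Dw_\varepsilon(x)$. The set $Z=\{Dw_\varepsilon=0\}$ is compact and convex. Outside $Z$ we have $x=-DV_\varepsilon(\xi)$. By the inverse function theorem, $w_\varepsilon$ is smooth there, with
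$$w_\varepsilon(x)=S_\varepsilon(\xi),\qquad -D^2w_\varepsilon(x)=D^2V_\varepsilon(\xi)^{-1}.$$
So (7) says that $Q[w_\varepsilon]\le\mu$ outside $Z$.

Put $U_\varepsilon=\psi(w_\varepsilon)$. On $\{U_\varepsilon>0\}\setminus Z$ we have $H(DU_\varepsilon)=F(U_\varepsilon)H(Dw_\varepsilon)$, so (3) and $tf\le pF$ give
$$-\Delta_HU_\varepsilon\le\mu f(U_\varepsilon)+(\mu-1)(p-1)\frac{H(DU_\varepsilon)}{U_\varepsilon}.$$
Fix $0<t<m$. Multiply by $(U_\varepsilon-t)_+\chi_r$, where $\chi_r=\min\{1,(\operatorname{dist}(\cdot,Z)/r-1)_+\}$, and integrate by parts. The term containing $D\chi_r$ tends to zero with $r$. Indeed, $\int|D\chi_r|$ stays bounded because $Z$ is convex, while $DH(DU_\varepsilon)$ is continuous near $Z$ and vanishes on $Z$. We obtain
$$\big(1-(\mu-1)(p-1)\big)\int_{\mathbb R^N}H\big(D(U_\varepsilon-t)_+\big)\le\mu\int_{\mathbb R^N}(U_\varepsilon-t)_+f(U_\varepsilon).$$

The functions $(U_\varepsilon-t)_+$ are uniformly bounded, are supported in a fixed ball, and converge pointwise to $(U-t)_+$ as $\varepsilon\to0$. By weak compactness and lower semicontinuity, $(U-t)_+\in W^{1,p}(\mathbb R^N)$ and
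$$\int H\big(D(U-t)_+\big)\le\int_\Omega Uf(U).$$
Let $t\to0$. Since $U$ vanishes outside $\overline\Omega$, the proposition follows. ∎

## 4. Proof of Theorem 1

Let $u$ be a minimiser and put $m=\|u\|_\infty$. By Lemma 4, $m$ is finite and $m\le M$. The strictness assumption is used only at the very end.

**A $\varphi$-concave minimiser above $u$.** Let $0<\delta<1$. If $\varepsilon$ is small enough, the regular integrand $H_\delta(\xi)=\mathbb EH(A\xi)+\varepsilon|\xi|^p$ satisfies
$$H\le H_\delta\le(1-\delta^2)^{-p}H .$$
By the direct method, there is a function $u_\delta$ minimising
$$J_\delta(z)=\int_\Omega\tfrac1pH_\delta(Dz)-(1+\delta)F(z)\quad\text{over }\{z\in W_0^{1,p}(\Omega):0\le z\le(1-\delta^2)u\}.$$
Since $J(u)\le J(u_\delta)$ and $F$ is Lipschitz on $[0,m]$,
$$J(u)-\delta\int F(u_\delta)\le J_\delta(u_\delta)\le J_\delta\big((1-\delta^2)u\big)\le J(u)-\delta\int F(u)+C\delta^2 .$$
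Thus $\int(F(u)-F(u_\delta))\le C\delta$. As $u_\delta\le u$ and $F$ is strictly increasing on $[0,m]$, we get $u_\delta\to u$ a.e. along a sequence $\delta\to0$.

For small $\delta$, Proposition 5 applies to $u_\delta$ with the integrand $H_\delta/(1+\delta)$. It gives a $\varphi$-concave $U_\delta\in W_0^{1,p}(\Omega)$ with
$$u_\delta\le U_\delta\le m,\qquad\int H(DU_\delta)\le(1+\delta)\int U_\delta f(U_\delta).$$
Along a subsequence, $U_\delta$ converges weakly in $W_0^{1,p}(\Omega)$ and a.e. Its limit $U=\liminf U_\delta$ is $\varphi$-concave, because a lower limit of concave functions is concave. It satisfies $u\le U\le m$ and $\int H(DU)\le\int Uf(U)$. By (1) and Lemma 4,
$$J(U)\le-\int g(U)\le-\int g(u)=J(u).$$
So $U$ is a minimiser. Since $U\ge u>0$ a.e., the concavity of $\varphi(U)$ shows that $U$ is positive and locally Lipschitz in $\Omega$.

**The two minimisers coincide.** We use the classical hidden convexity argument [DS]. Put
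$$z=\Big(\frac{u^p+U^p}2\Big)^{1/p},\qquad\alpha=\frac{Du}u,\qquad\beta=\frac{DU}U,\qquad\tau=\frac{u^p}{u^p+U^p}\in(0,1).$$
Then $z\in W_0^{1,p}(\Omega)$ and $Dz=z(\tau\alpha+(1-\tau)\beta)$. The convexity of $H$ and (1) give
$$H(Dz)\le\tfrac12\big(H(Du)+H(DU)\big),\qquad F(z)\ge\tfrac12\big(F(u)+F(U)\big).$$
Since $u$ and $U$ both minimise $J$, equality holds a.e. in both inequalities. That is,
$$H(\tau\alpha+(1-\tau)\beta)=\tau H(\alpha)+(1-\tau)H(\beta),\qquad F(z)=\tfrac12\big(F(u)+F(U)\big).\tag{9}$$

If $F(t^{1/p})$ is strictly concave, the second equality gives $u=U$. If $H$ is strictly convex, the first gives $\alpha=\beta$, so $u/U$ is constant. The constant is $1$ because $\|u\|_\infty=\|U\|_\infty$. This proves Theorem 1. ∎

## 5. Removing the strictness assumptions

**Proof of Theorem 2.** Keep $u$, $U$ and $m$ from Section 4. Everything up to and including (9) remains valid.

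**A gradient bound.** We first show that
$$(p-1)H(DU)+pF(U)\le pF(m)\quad\text{a.e.}\tag{10}$$
Return to the setting of Proposition 5. Inequality (7) implies the matrix inequality $k(S_\varepsilon)\,a\le\mu D^2V_\varepsilon$. We also have
$$\xi\cdot DS_\varepsilon=-D^2V_\varepsilon\,\xi\cdot\xi,\qquad \xi\cdot D\log b=a\,\xi\cdot\xi,\qquad \big(\log F(\psi)\big)'=1/k .$$
Hence $S_\varepsilon$ decreases along rays from the origin, and $F(\psi(S_\varepsilon))^\mu\,b$ is nonincreasing along them while $S_\varepsilon>s_0$. Its limit at the origin is $pF(m)^\mu$. Therefore, on $\{U_\varepsilon>t\}$,
$$(p-1)H(DU_\varepsilon)+pF(U_\varepsilon)=F(U_\varepsilon)\,b(Dw_\varepsilon)\le pF(m)\big(F(m)/F(t)\big)^{\mu-1}.$$
The same bound then holds a.e. for $\max(U_\varepsilon,t)$. Such bounds survive the limits $\varepsilon\to0$, $t\to0$ and $\delta\to0$ taken above, since $\int_EH(D\,\cdot)$ is weakly lower semicontinuous for every measurable set $E$. This proves (10).

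**The minimisers agree at the top.** The function $H^{1/p}$ is convex, being the gauge of $\{H\le1\}$, and $t^p$ is strictly convex. So (9) forces $H(\alpha)=H(\beta)$, and then
$$H\text{ is constant on the segment }[\alpha(x),\beta(x)]\text{ for a.e. }x\in\Omega.\tag{11}$$
In particular $H(Du)=(u/U)^pH(DU)\le H(DU)$. By (10), both $u$ and $U$ are Lipschitz on $\mathbb R^N$.

Let $K=\{U=m\}$, a compact convex subset of $\Omega$. By (10) again, the Lipschitz constant of $u$ on the $r$-neighbourhood of $K$ tends to $0$ with $r$. So $u$ is constant on $K$. The points where $u=m$ belong to $K$, hence $u=U=m$ on $K$.

**They agree everywhere.** Put $\rho=u/U$, and suppose that $E=\{x\in\Omega:\rho<c\}$ is nonempty for some $c<1$. Then $\overline E\cap K=\emptyset$, so $T:=\sup_EU<m$. For $T/2<t<T$ let
$$\zeta=(U-t)_+(c-\rho)_+ .$$
This is a Lipschitz function with $0\le\zeta\le U$. It is positive exactly on the nonempty open set $E_t=E\cap\{U>t\}$.

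Since $D\rho=\rho(\alpha-\beta)$, for $0<\lambda\le\frac12$ we have on $E_t$
$$D(U-\lambda\zeta)=\big(1-\lambda(c-\rho)\big)\,U\,\big(\beta+\kappa(\alpha-\beta)\big),\qquad\kappa=\frac{\lambda\rho\,(U-t)}{(1-\lambda(c-\rho))\,U}\in[0,1].$$
By (11), it follows that $H(D(U-\lambda\zeta))=(1-\lambda(c-\rho))^pH(DU)$ on $E_t$. As $U$ is a minimiser, the right derivative of $J(U-\lambda\zeta)$ at $\lambda=0$ is nonnegative. Thus
$$\int_{E_t}(c-\rho)H(DU)\le\int_{E_t}f(U)\,\zeta\le(T-t)\,\max_{[0,m]}f\int_{E_t}(c-\rho).$$
On the other hand, the concavity of $\varphi(U)$ gives, a.e. on $E_t$,
$$|DU|=G(U)\,|D(\varphi(U))|\ge G(T/2)\,\frac{\varphi(m)-\varphi(T)}{\operatorname{diam}\Omega}>0 .$$
These two estimates contradict each other as $t\uparrow T$. Hence $u=U$, and (10) is the asserted gradient bound. ∎

**Proof of Corollary 3.** Let $\lambda_1$ be the minimum of the quotient, and take $f(t)=\lambda_1t^{p-1}$. Then $\min J=0$, and the minimisers of $J$ are exactly those of the quotient. They are positive and log-concave by Theorem 2.

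Let $u_1,u_2$ be two of them, and let $c>0$. Since
$$J(\max(u_1,cu_2))+J(\min(u_1,cu_2))=J(u_1)+J(cu_2)=0,$$
the function $\max(u_1,cu_2)$ is also a minimiser, and so it is log-concave.

At a point $x\in\Omega$ where $u_1$ and $u_2$ are differentiable, choose $c=u_1(x)/u_2(x)$. A supporting affine function of $\log\max(u_1,cu_2)$ at $x$ touches both $\log u_1$ and $\log(cu_2)$ from above at $x$. So $D\log u_1=D\log u_2$ a.e., and $u_1/u_2$ is constant. ∎

## References

[ALL] O. Alvarez, J.-M. Lasry, P.-L. Lions, *Convex viscosity solutions and state constraints*, J. Math. Pures Appl. 76 (1997).

[BCR] P. Bryan, J. Clutterbuck, C. Rankin, *Convexity inequalities for eigenvalues and log-concavity of eigenfunctions*, arXiv:2605.01334.

[BL] H. J. Brascamp, E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation*, J. Funct. Anal. 22 (1976).

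[BMS] W. Borrelli, S. Mosconi, M. Squassina, *Concavity properties for solutions to p-Laplace equations with concave nonlinearities*, Adv. Calc. Var., doi:10.1515/acv-2021-0100.

[C] A. Colesanti, *Brunn–Minkowski inequalities for variational functionals and related problems*, Adv. Math. 194 (2005).

[DBG] F. Della Pietra, G. di Blasio, N. Gavitone, *Sharp estimates on the first Dirichlet eigenvalue of nonlinear elliptic operators via maximum principle*, arXiv:1710.03140.

[DS] J. I. Díaz, J. E. Saá, *Existence et unicité de solutions positives pour certaines équations elliptiques quasilinéaires*, C. R. Acad. Sci. Paris 305 (1987).

[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[GS] M. Gallo, M. Squassina, *Concavity and perturbed concavity for p-Laplace equations*, J. Differential Equations 440 (2025), 113452.

[Ke] A. U. Kennington, *Power concavity and boundary value problems*, Indiana Univ. Math. J. 34 (1985).

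[KN] B. Kawohl, M. Novaga, *The p-Laplace eigenvalue problem as p → 1 and Cheeger sets in a Finsler metric*, J. Convex Anal. 15 (2008).

[Ko] N. J. Korevaar, *Convex solutions to nonlinear elliptic and parabolic boundary value problems*, Indiana Univ. Math. J. 32 (1983).

[M] S. Mosconi, *A non-smooth Brezis–Oswald uniqueness result*, arXiv:2212.07353.

[ML] L. G. Makar-Limanov, *Solution of Dirichlet's problem for the equation Δu = −1 in a convex region*, Math. Notes 9 (1971).

[MRS] S. Mosconi, G. Riey, M. Squassina, *Concave solutions to Finsler p-Laplace type equations*, Discrete Contin. Dyn. Syst. 44 (2024), 3669–3697. Numbering follows arXiv:2308.05069.

[S] S. Sakaguchi, *Concavity properties of solutions to some degenerate quasilinear elliptic Dirichlet problems*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 14 (1987).
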